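# The Khinchin exponents of a primitive substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Fan and Li characterized $L^p$-Khinchin sequences by a weak type maximal inequality on a lattice, and verified this inequality for multiplicative sequences generated by balanced words. For fixed points of primitive substitutions we replace the inequality by a finite linear-algebraic test. If an explicit drift is trivial, the sequence is $L^p$-Khinchin for every $p>1$. Otherwise it is strongly sweeping out. When all eigenvalues on the unit circle are roots of unity, the sequence is $L^1$-Khinchin if and only if the word is balanced. The method also extends the pointwise ergodic theorem along integer Cantor sets from $p\ge2$ to $p>1$.

## 1. Introduction

A sequence $(\lambda_n)$ of distinct positive integers is *$L^p$-Khinchin* if, for every $f\in L^p(\mathbb T)$,
$$A_Nf(x)=\frac1N\sum_{n<N}f(\lambda_nx)\longrightarrow\int f\qquad\text{a.e.}$$
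It is *strongly sweeping out* if there are sets $E$ of arbitrarily small measure with $\limsup A_N1_E=1$ and $\liminf A_N1_E=0$ a.e.

Let $u=u_0u_1\cdots$ be a word over a $d$-letter alphabet, and let $q_a\ge2$ be pairwise coprime integers indexed by the letters. The multiplicative sequence $\Lambda(u)$ is $\lambda_n=q_{u_0}\cdots q_{u_{n-1}}$. Let $\gamma(n)\in\mathbb N_0^d$ count the letters of $u_0\cdots u_{n-1}$. For a sequence $z$ in a lattice, put
$$\mathcal M_zf(x)=\sup_N\frac1N\sum_{n<N}|f(x+z(n))|.$$

### Previous results

- Fan, Fan, Queffélec and Queffélec [FFQQ] proved that $\Lambda(u)$ is $L^1$-Khinchin for the Thue–Morse word.
- Fan, Fan and Li [FFL, Theorems 1.1 and 1.3] proved a general criterion for $1\le p<\infty$. In our setting it says that $\Lambda(u)$ is $L^p$-Khinchin if and only if $\mathcal M_\gamma$ has weak type $(p,p)$.
- They also proved [FFL, Theorem 1.4 and Proposition 6.1] that the Tempelman condition $\#\{\gamma(n)-\gamma(n'):n,n'<N\}=O(N)$ implies the $L^1$-Khinchin property, and that balanced words satisfy it. A word is *balanced* if the letter counts of any two factors of equal length differ by a bounded amount.
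- Brokering Pinilla, Iosevich and Krause [BIK] proved the pointwise ergodic theorem along integer Cantor sets for $p\ge2$. They posed the extension below $2$ as an open problem.

To my knowledge, the criterion of [FFL] had not been decided for any unbalanced fixed point of a primitive substitution.

### Walks and their drift

From now on $u=\sigma(u)$, where $\sigma$ is a primitive substitution. Column $a$ of its incidence matrix $M$ counts the letters of $\sigma(a)$. Let $\theta>1$ be the Perron eigenvalue. Choose positive vectors with $Mw=\theta w$, $M^Tr=\theta r$ and $w^Tr=1$. Let $n_a$ be the first position of $a$ in $u$, and put
$$N_k(m)=|\sigma^k(u_0\cdots u_{m-1})|,\qquad J_k(m)=[N_k(m),N_k(m+1))\cap\mathbb Z,\qquad t_m=\sum_{i<m}r_{u_i}.$$

A *walk* is a sequence $z$ in a lattice $G\cong\mathbb Z^s$, together with an endomorphism $B$ of $G$, such that
$$z(N_k(m)+i)-z(N_k(m')+i)=B^k\bigl(z(m)-z(m')\bigr)\tag{1}$$
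whenever $u_m=u_{m'}$ and $0\le i<|\sigma^k(u_m)|$. The main example is $z=\gamma$ with $B=M$.

Put $y(m)=z(m)-z(n_{u_m})$, and let $R$ be the group generated by these vectors. By (1), $BR\subset R$. Write $R_{\mathbb R}$ for its real span. The *drift* is
$$\delta=\frac1\theta\sum_aw_a\sum_{m\in J_1(n_a)}r_{u_m}\,y(m).$$
The walk is *driftless* if $\delta\in(B-I)R_{\mathbb R}$. This is automatic if $1$ is not an eigenvalue of $B$.

For $z=\gamma$, the group $R$ is generated by the vectors $e_a+\gamma(n_a)-\gamma(n_b)$, where $ab$ runs over the two-letter factors of $u$. So the test is a finite computation.

### New results

**Theorem 1.** Let $u$ be a fixed point of a primitive substitution.

**(a)** If $\gamma$ is driftless, then $\Lambda(u)$ is $L^p$-Khinchin for every $1<p\le\infty$, and $\mathcal M_\gamma$ has strong type $(p,p)$.

**(b)** Otherwise $\Lambda(u)$ is strongly sweeping out. In particular it is not $L^\infty$-Khinchin.

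**(c)** Suppose that every eigenvalue of $M$ of modulus one is a root of unity, as is always the case for $d\le3$. Then the following are equivalent:

1. $\Lambda(u)$ is $L^1$-Khinchin;
2. the Tempelman condition holds;
3. $u$ is balanced;
4. $\theta$ is the only eigenvalue of $M|_{R_{\mathbb R}}$ of modulus at least one.

Under the hypothesis of (c), the set of Khinchin exponents is therefore $[1,\infty]$, $(1,\infty]$ or empty, and we can compute which. All three cases occur with the same $2\times2$ matrix, and the Rudin–Shapiro word has exponent set $(1,\infty]$ (Section 6).

One case is not decided here: $p=1$ for an unbalanced driftless word whose matrix has an eigenvalue of modulus one that is not a root of unity.

Part (a) comes from a general ergodic theorem.

**Theorem 2.** Let $z$ be a driftless walk in $\mathbb Z^s$, and let $1<p<\infty$. Then $\mathcal M_z$ is bounded on $\ell^p$. If $z$ takes values in $\mathbb N_0^s$, then
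$$\frac1N\sum_{n<N}f(T^{z(n)}x)$$
converges a.e. for every measure-preserving $\mathbb N_0^s$-action $T$ on a $\sigma$-finite space and every $f\in L^p$.

Theorem 2 includes integer Cantor sets, so it answers the question of [BIK] for all $p>1$.

**Sources of ideas.** Section 2 uses matrix Riesz products, as in work of Bufetov and Solomyak. Martingales and a telescoping correction of the first-order term appear in the $L^2$ argument of [BIK], which builds on work of Bourgain. To go below $2$ we use Rota's dilation and the bootstrap of Nagel–Stein–Wainger and Duoandikoetxea–Rubio de Francia.

Logarithmic drift of substitution sums is studied in [PS]. The resulting divergence resembles that found by Bellow, Jones and Rosenblatt for moving averages. Section 5 is inspired by the multiscale counterexamples of Buczolich–Mauldin [BM] and LaVictoire, and by Ornstein–Weiss quasi-tilings.

## 2. A recursion and a Fourier estimate

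Fix a walk. Write $\tau_xf=f(\cdot+x)$ and $\mathrm e(t)=e^{2\pi it}$. Hats denote Fourier symbols, so that $\hat\tau_x(\xi)=\mathrm e(\xi x)$ for a real linear form $\xi$. Define
$$\mu_{k,a}=\theta^{-k}\sum_{n\in J_k(n_a)}\tau_{z(n)}.$$
These positive operators are uniformly bounded on $\ell^1$. By (1),
$$\theta^{-k}\sum_{n\in J_k(m)}\tau_{z(n)}=\tau_{B^ky(m)}\mu_{k,u_m},\tag{2}$$
and hence
$$\mu_{k+L,a}=\theta^{-L}\sum_{m\in J_L(n_a)}\tau_{B^ky(m)}\mu_{k,u_m}.\tag{3}$$
For $L=1$ and the column vector $\boldsymbol\mu_k=(\mu_{k,a})_a$, this reads
$$\boldsymbol\mu_{k+1}=\sum_{y\in Y_0}E_y\tau_{B^ky}\boldsymbol\mu_k.\tag{4}$$
Here $Y_0=\{y(m):m\in\bigcup_aJ_1(n_a)\}$ and
$$E_y(a,b)=\theta^{-1}\#\{m\in J_1(n_a):u_m=b,\ y(m)=y\}.$$
We have $P:=\sum_yE_y=\theta^{-1}M^T$ and $\delta=\sum_y(w^TE_yr)y$. By Perron–Frobenius, $P^k\to\Pi:=rw^T$ exponentially fast.

For a finite set $Y\subset R$, put
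$$\nabla_{k,y}=\tau_{B^ky}-I,\qquad\psi_k=\sum_{y\in Y}(2I-\tau_{B^ky}-\tau_{-B^ky}),\qquad\Psi_k=\sum_{j<k}\psi_j.$$
Thus $\hat\psi_k=\sum_{y\in Y}|\hat\nabla_{k,y}|^2\le4|Y|$.

**Lemma 3.** For every finite $Y\subset R$ there are $c,C>0$ such that $|\hat\mu_{k,a}|\le Ce^{-c\hat\Psi_k}$ for all $k$ and $a$.

*Proof.* Choose $m_0$ such that the $y(m)$ with $m\le m_0$ generate $R$. Then $\hat\psi_k\le C\max_{m\le m_0}|\hat\nabla_{k,y(m)}|^2$.

Choose $j$ with $|\sigma^j(u_0)|>m_0$. By primitivity there is $L$ such that every $J_L(n_a)$ contains a block $J_j(m')$ with $u_{m'}=u_0$. For $m\le m_0$, the positions $N_j(m')+m$ and $N_j(m')+n_{u_m}$ carry the same letter. By (1), their $y$-values differ by $y(m)$.

Let $b_k=\max_a|\hat\mu_{k,a}|/r_a$. Since $\sum_{m\in J_i(n_a)}r_{u_m}=\theta^ir_a$ for all $i$, equation (3) shows that $b_k$ is nonincreasing. Apply the inequality
$$|1+\mathrm e(t)|\le2-\tfrac14|1-\mathrm e(t)|^2$$
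to the two terms of (3) just found. This gives $b_{k+L}\le e^{-c\hat\psi_k}b_k$. Iterating in each residue class modulo $L$ and multiplying, we get $b_{k+L}^L\le Ce^{-c\hat\Psi_k}$. Finally, $\hat\Psi_{k+L}-\hat\Psi_k$ is bounded. ∎

## 3. Driftless walks

Put $\Theta_k=\Psi_k+\Psi_{k+1}$. Let
$$V(a_k)=\sup_{k_0<k_1<\cdots}\Bigl(\sum_i|a_{k_{i+1}}-a_{k_i}|^3\Bigr)^{1/3},$$
so that $V(a_k)\le2\|(a_k)\|_{\ell^2}$. For a sequence of functions, write $\|(f_k)\|_p=\|(\sum_k|f_k|^2)^{1/2}\|_p$.

We use three classical inequalities. They hold for $1<p<\infty$ and any monotone sequence of conditional expectations $\mathbb E_k$:

- Burkholder [Bu]: $\|F\|_p\asymp\|((\mathbb E_k-\mathbb E_{k+1})F)_k\|_p$ when $F$ is a finite sum of martingale differences.
- Stein [St]: $\|(\mathbb E_kF_k)_k\|_p\le C_p\|(F_k)\|_p$.
- Lépingle [Le]: $\|V(\mathbb E_kF)\|_p\le C_p\|F\|_p$.

**Lemma 4.** Let $1<p<\infty$, $t>0$ and $y\in Y$. Then
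$$\|(e^{-t\Theta_k}f_k)\|_p\le C_p\|(f_k)\|_p,\tag{5}$$
$$\|(\nabla_{k,y}e^{-t\Theta_k}f)\|_p\le C\|f\|_p,\tag{6}$$
$$\Bigl\|V\Bigl(\sum_{j<k}\nabla_{j,y}e^{-t\Theta_j}f_j\Bigr)\Bigr\|_p\le C\|(f_k)\|_p.\tag{7}$$
The constant in (5) is independent of $t$.

*Proof.* It suffices to treat finitely many indices, with uniform constants. The operator $e^{-t\psi_j}$ is convolution with a symmetric probability measure. Let $\zeta_0,\dots,\zeta_K$ be independent variables with these laws. Expanding the exponential gives
$$\mathbb P(\zeta_j=0)\ge e^{-2t|Y|},\qquad\mathbb P(\zeta_j=\pm B^jy)\ge te^{-2t|Y|}.$$

Give $X_0\in G$ counting measure, take the product with the law of the $\zeta_j$, and set $X_k=X_0+\sum_{j<k}\zeta_j$. For each $k$, the pair $(X_k,\zeta)$ again has this product measure. Let $\mathbb E_k$ be conditional expectation given $X_k,\dots,X_{K+1}$, and put $\Delta_k=\mathbb E_k-\mathbb E_{k+1}$. The martingale inequalities apply on each probability space $\{X_{K+1}=x\}$, and hence on the whole space.

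Let $Q$ be integration in $\zeta$ with $X_0$ fixed, and put $H_k=e^{-t\Psi_k}$. Then
$$\mathbb E_k[f(X_0)]=H_kf(X_k),\qquad Q[f(X_k)]=H_kf.$$
Thus $Q\mathbb E_k[f_k(X_0)]=e^{-2t\Psi_k}f_k$. By Stein's inequality, $(f_k)\mapsto(e^{-2t\Psi_k}f_k)$ is bounded uniformly in $t$. Since $e^{-t\Theta_k}=H_kH_{k+1}$, two applications give (5).

The variables
$$\epsilon_j^\pm=\frac{1_{\{\zeta_j=\pm B^jy\}}}{\mathbb P(\zeta_j=\pm B^jy)}-\frac{1_{\{\zeta_j=0\}}}{\mathbb P(\zeta_j=0)}$$
are bounded uniformly in $j$, have mean zero, and satisfy $\mathbb E[\epsilon_j^\pm f(x\pm\zeta_j)]=\nabla_{j,y}f(x)$. We have
$$\Delta_j[f(X_0)]=H_jf(X_j)-H_{j+1}f(X_j+\zeta_j),$$
$$\Delta_j[\epsilon_j^-f(X_0)]=\epsilon_j^-H_jf(X_j)-\nabla_{j,y}H_jf(X_{j+1}).$$
Consequently
$$-\nabla_{j,y}e^{-t\Theta_j}f=Q\bigl[\epsilon_j^+\Delta_j[f(X_0)]\bigr]=Q\Delta_j[\epsilon_j^-f(X_0)].$$
The first representation and Burkholder's inequality give (6). For (7), use the second representation and move $Q$ outside $V$ by convexity. Then apply the inequalities of Lépingle, Burkholder and Stein, in that order. ∎

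Consider a linear map $\mathbf Af=(A_kf)_k$, whose input is a function or a sequence of functions. Call it *$p$-bounded* if $\|\mathbf Af\|_p\le C\|f\|_p$. Write $e^{t\Theta}\mathbf A=(e^{t\Theta_k}A_k)_k$.

**Lemma 5.** Let $1<p<q<2$. Suppose that $\mathbf A$ is $p$-bounded and that $e^{c\Theta}\mathbf A$ is $2$-bounded for some $c>0$. Then $e^{t\Theta}\mathbf A$ is $q$-bounded for some $t>0$.

*Proof.* Truncate to finitely many $k$, and consider the analytic family $e^{c\zeta^2\Theta}\mathbf A$ on the strip $0\le\operatorname{Re}\zeta\le1$. Since $\operatorname{Re}(\zeta^2)\le1$, Plancherel shows that it is uniformly $2$-bounded on the strip. On the imaginary axis we have $\zeta^2\le0$, so there it is uniformly $p$-bounded by (5).

Stein's interpolation theorem gives the claim with $t=c\vartheta^2$, where $1/q=(1-\vartheta)/p+\vartheta/2$. ∎

### Proof of Theorem 2

**Step 1: removing the first-order term.** Put
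$$\bar\mu_k=w^T\boldsymbol\mu_k,\qquad\boldsymbol\nu_k=\boldsymbol\mu_k-r\bar\mu_k,\qquad\mathbf d_k=\sum_{y\in Y_0}E_y\nabla_{k,y}\boldsymbol\mu_k.$$
By (4), $\boldsymbol\mu_{k+1}=P\boldsymbol\mu_k+\mathbf d_k$. Therefore
$$\boldsymbol\nu_k=(P^k-\Pi)\boldsymbol\mu_0+\sum_{j<k}(P^{k-1-j}-\Pi)\mathbf d_j.\tag{8}$$

Write $\delta=(B-I)\sum_i\alpha_iv_i$ with $v_i\in R$ and $\alpha_i\in\mathbb R$, and set
$$\Phi_k=\bar\mu_k-\sum_i\alpha_i\nabla_{k,v_i}\bar\mu_k.$$
Since $\nabla_{k+1,v}=\nabla_{k,Bv}$ and $\bar\mu_{k+1}=\bar\mu_k+w^T\mathbf d_k$,
$$\begin{aligned}\Phi_{k+1}-\Phi_k={}&\Bigl[\sum_y(w^TE_yr)\nabla_{k,y}-\sum_i\alpha_i(\nabla_{k,Bv_i}-\nabla_{k,v_i})\Bigr]\bar\mu_k\\&+\sum_y\nabla_{k,y}\,w^TE_y\boldsymbol\nu_k-\sum_i\alpha_i\nabla_{k,Bv_i}\,w^T\mathbf d_k.\end{aligned}$$
The bracket has the form $\sum_yc_y\nabla_{k,y}$ with $\sum_yc_yy=0$. Expand each $y$ in a basis of $R$ and use
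$$\nabla_{k,y+y'}=\nabla_{k,y}+\nabla_{k,y'}+\nabla_{k,y}\nabla_{k,y'}.$$
The linear terms cancel. So the bracket is a linear combination of products $\nabla_{k,y}\nabla_{k,y'}$, with vectors and coefficients independent of $k$.

Let $Y\subset R$ be any finite set containing $Y_0$ and all the vectors that have appeared. Let $S_k$ be the finite list of operators
$$\nabla_{k,y}\mu_{k,a},\quad\nu_{k,a}\qquad(y\in Y,\ a\text{ a letter}),$$
and put $\mathbf Sf=(S_kf)_k$. We have shown that
$$\Phi_{k+1}-\Phi_k=\sum_{y\in Y}\nabla_{k,y}\,g_{k,y},\tag{9}$$
where each $g_{k,y}$ is a fixed linear combination of the entries of $S_k$. The same is true of $\bar\mu_k-\Phi_k$.

Call $p\in(1,2]$ *good* if $e^{t\Theta}\mathbf S$ is $p$-bounded for some $t>0$. For good $p$, (5) bounds $\mathbf S$, while (7) and (9) bound $V(\Phi_kf)$. Hence
$$\|\mathbf Sf\|_p+\|V(\bar\mu_kf)\|_p+\max_a\bigl\|\sup_k|\mu_{k,a}f|\bigr\|_p\le C\|f\|_p.\tag{10}$$

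**Step 2: the exponent $2$ is good.** By Lemma 3, for small $t>0$,
$$\sum_ke^{2t\hat\Theta_k}|\hat\nabla_{k,y}\hat\mu_{k,a}|^2\le C\sum_k\hat\psi_ke^{-c\hat\Psi_k}\le C'.$$
The last inequality follows by comparison with an integral, because the increments $\hat\psi_k$ are bounded.

We also have $\hat\Theta_k-\hat\Theta_j\le8|Y|(k-j)$. So for small $t$, the exponential decay in (8) gives $\sum_ke^{2t\hat\Theta_k}|\hat\nu_{k,a}|^2\le C$. Now apply Plancherel.

**Step 3: every $p\in(1,2]$ is good.** Suppose $p$ is good. Define $p_1$ by $1/p_1=(1+1/p)/2$, and take $p_1<p_2<p_3<2$.

The map $(f_k)\mapsto(\mu_{k,a}f_k)$ is bounded on $\ell^1(G;\ell^1)$. By positivity and (10), it is bounded on $\ell^p(G;\ell^\infty)$. By interpolation it is $p_1$-bounded. Lemmas 3 and 5 then give $t>0$ such that $(f_k)\mapsto(e^{t\Theta_k}\mu_{k,a}f_k)$ is $p_2$-bounded.

Now factor
$$\nabla_{k,y}\mu_{k,a}f=(e^{t\Theta_k}\mu_{k,a})(\nabla_{k,y}e^{-t\Theta_k}f).$$
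By (6), and then (8), $\mathbf S$ is $p_2$-bounded. Step 2 and Lemma 5 show that $p_3$ is good. Thus every exponent in $(p_1,2]$ is good, and iteration proves the claim.

Since $\mathcal M_zf\le C\sup_k\mu_{k,u_0}|f|$, the maximal inequality follows for $1<p\le2$. Interpolation with $\ell^\infty$ gives the remaining exponents.

**Step 4: convergence.** Let $0\le f\in L^p$ with $1<p\le2$. By (2),
$$\theta^{-k}\sum_{n\in J_k(m)}\tau_{z(n)}-r_{u_m}\bar\mu_k=\nabla_{k,y(m)}\mu_{k,u_m}+\nu_{k,u_m}.$$
For fixed $m$ we may include $y(m)$ in $Y$. Then (10) bounds the square function of the left side. Both the left side and $\bar\mu_k$ involve only translations in $\mathbb N_0^s$, so Calderón's principle [Ca] transfers these bounds to the action $T$.

Consequently there is an a.e. finite function $F$ such that, for every $m$,
$$\theta^{-k}\sum_{n<N_k(m)}f(T^{z(n)}x)\longrightarrow t_mF(x)\qquad\text{a.e.}$$
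Also $\theta^{-k}N_k(m)\to t_m\sum_aw_a$. So the averages of length $N_k(m)$ converge to a limit independent of $m\ge1$.

Fix $m_0$, and list the numbers $N_k(m)$, for $k\ge0$ and $m_0\le m<N_1(m_0)$, in increasing order. Consecutive ratios are at most $1+C/m_0$. Since $f\ge0$, we can sandwich an arbitrary average between two of these and let $m_0\to\infty$. This proves convergence for $p\le2$. For $p>2$, use density and the transferred maximal inequality. ∎

**Proof of Theorem 1(a).** Apply Theorem 2 to $\gamma$ and the maps $x\mapsto q_ax$. The limit is $\int f$, because $A_Nf\to\int f$ in $L^1$ [FFL, Proposition 2.3]. ∎

## 4. Drift forces sweeping out

We prove Theorem 1(b). Choose a real linear form $\eta$ on $\mathbb R^d$ that vanishes on $(M-I)R$ and has $\eta(\delta)=1$. By (4),
$$\hat{\boldsymbol\mu}_k(s\eta)=P(s)^k\hat{\boldsymbol\mu}_0(s\eta),\qquad P(s)=\sum_yE_y\,\mathrm e(s\eta(y)).$$
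The simple leading eigenvalue of $P(s)$ is
$$1+s\,w^TP'(0)r+O(s^2)=1+2\pi is+O(s^2).$$
Hence $P(s/k)^k\to\mathrm e(s)\Pi$. By Lévy's continuity theorem, $\eta(\gamma(n))/k\to1$ in probability when $n$ is uniform in $[0,N_k(1))$.

Given a small $\varepsilon>0$, choose $K>2/\varepsilon$ such that, for each $k\in[K,2K]$,
$$|\eta(\gamma(n))-k|\le\varepsilon K/2\tag{11}$$
holds for all but a proportion $\varepsilon$ of the $n<N_k(1)$.

The action $T^{\mathbf n}x=\prod_aq_a^{\mathbf n_a}x$ is free. By the Avila–Candela tower lemma [AC, Theorem 1.2], for every $L$ there is a set $E_0$ whose preimages $T^{-\mathbf n}E_0$, $\mathbf n\in\{0,\dots,L-1\}^d$, are disjoint and have total measure greater than $1-\varepsilon/2$.

Define $h:\mathbb T\to\mathbb T$ to be $-\eta(\mathbf n)/K$ on $T^{-\mathbf n}E_0$, and zero elsewhere. For large $L$, on a set of measure greater than $1-\varepsilon$,
$$h(\lambda_nx)=h(x)+\eta(\gamma(n))/K\qquad\text{for all }n<N_{2K}(1).$$

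By averaging, there is a closed arc $I$ of length $2\varepsilon$ such that $E=h^{-1}(I)$ has measure at most $2\varepsilon$. For each $x$ as above, choose $k\in[K,2K]$ such that $h(x)+k/K$ lies within $1/K$ of the centre of $I$. By (11), $A_{N_k(1)}1_E(x)\ge1-\varepsilon$.

We finish with the category argument of del Junco and Rosenblatt. In the complete metric space of measurable sets, consider
$$\mathcal O_j=\Bigl\{E:\ \bigl|\{\sup_{N\ge j}A_N1_E>1-1/j\}\bigr|>1-1/j\Bigr\}.$$
Each $\mathcal O_j$ is open. It is dense, because we may add one of the small sets just constructed to any set. Thus a generic set and its complement both lie in every $\mathcal O_j$. Such a set satisfies $\limsup A_N1_E=1$ and $\liminf A_N1_E=0$ a.e. ∎

## 5. The endpoint $p=1$

**Proposition 6.** Let $z$ be a walk with bounded steps, with $z(n_a)=0$ for all $a$, and with $R$ of finite index in $G$. Suppose a real linear form $\ell$ satisfies
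$$\ell B=\theta\ell,\qquad\ell(z(n))=t_n-t_{n_{u_n}}.$$
Suppose also that there is a $B$-invariant splitting $G_{\mathbb R}=V^-\oplus V^\theta\oplus H$, where $B$ has spectral radius less than one on $V^-$, $V^\theta$ is a $\theta$-eigenline, and $\ker\ell=V^-\oplus H$. Assume one of the following.

- **Case I.** $H\ne0$, and all eigenvalues of $B|_H$ have modulus greater than one.
- **Case II.** $H=\mathbb R\mathbf h$ with $B\mathbf h=\mathbf h$, and $G=G'\oplus\mathbb Z\mathbf h$ for a lattice $G'\subset V^-\oplus V^\theta$.

Then $\mathcal M_z$ does not have weak type $(1,1)$.

The proof uses sums of point masses. Applying the substitution to such a sum preserves large averages, and makes the averaging paths spend most of their time in empty space. Filling that space with smaller examples raises the averages by a fixed amount. We then repeat.

Write $x^-$ and $x^H$ for components, and use a norm $|x|=\max(|x^-|,|\ell(x)|,|x^H|)$. Let $x^+$ be the component in the expanding subspace, which is $V^\theta\oplus H$ in Case I and $V^\theta$ in Case II. The hypotheses give
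$$|z(n)-z(n')|\le C|n-n'|\le C'\bigl(1+|\ell(z(n)-z(n'))|\bigr).\tag{12}$$
Moreover, distinct positions carrying the same letter have distinct values of $\ell(z(n))$.

### 5.1. Few additive triples

**Lemma 7.** Uniformly in $c\in G$,
$$\#\{(n,n',n'')\in[0,N)^3:z(n')-z(n)+z(n'')=c\}=o(N^2).$$

*Proof.* It suffices to take $N=N_k(1)$. Put $F=\theta^k\hat\mu_{k,u_0}$. The count is at most $\int_{\hat G}|F|^3$.

By (12), each unit interval contains $\ell(z(n))$ for boundedly many $n$. Majorizing $1_{[0,1]}$ by a nonnegative function with compactly supported Fourier transform therefore gives $\int_0^1|F(\xi+t\ell)|^2dt\le CN$. Hence
$$\int_{\hat G}|F|^3\le CN\int_{\hat G}\sup_{0\le t\le1}|F(\xi+t\ell)|\,d\xi.$$
Let $Y$ generate $R$. By Lemma 3, Dini's theorem and dominated convergence, it suffices to show that, for a.e. $\xi$, we have $\hat\Psi_k(\xi+t\ell)\to\infty$ for every $t$.

Suppose $\hat\Psi_k(\xi)$ is bounded. Then $\xi B^j=a_j+\epsilon_j$, where $a_j$ belongs to the dual lattice $R^*$ and $\epsilon_j\to0$. The elements $a_jB-a_{j+1}\in R^*$ tend to zero, so they vanish for $j\ge j_0$. Thus $\epsilon_{j_0}B^j\to0$, which forces $\epsilon_{j_0}$ to vanish on $V^\theta\oplus H$.

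Since $B$ is invertible on $V^\theta\oplus H$, there are only countably many possibilities for the restriction of $\xi$ to that space. Its dimension is at least two. So almost every line parallel to $\ell$ avoids all such $\xi$. ∎

### 5.2. Configurations

A *tube* is a pair $(c,N)$, with *centre* $c\in G$ and *length* $N\ge1$. It has $N$ *cells*. Cell $n<N$ has *site* $c-z(n)$, *type* $u_n$ and *weight* $r_{u_n}$.

A *configuration* $\mathcal C$ is a nonempty finite multiset of tubes. Put
$$f_{\mathcal C}=\sum_{(c,N)\in\mathcal C}t_N1_{\{c\}},\qquad\|\mathcal C\|=\|f_{\mathcal C}\|_1.$$
Thus $\|\mathcal C\|$ is the total weight of the cells. A cell with site $x$ and type $a$, in a tube of length $N$, has *value*
$$v=\frac1{t_N}\sum_{n'<N,\ u_{n'}=a}f_{\mathcal C}(x+z(n')).$$
In particular $\mathcal M_zf_{\mathcal C}(x)\ge v\min_br_b$.

The *inflation* $\mathcal C^k$ replaces each tube $(c,N)$ by $(B^kc,N_k(N))$. The *descendants* of cell $n$ in generation $k$ are the cells with indices in $J_k(n)$. Their total weight is $\theta^kr_{u_n}$. Equation (1) has two consequences.

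- The children of a cell with site $x$ and type $a$ have sites $Bx-z(m)$ and types $u_m$, for $m\in J_1(n_a)$. Here $z(m)\in Y_0$. So the sites and types of all descendants depend only on the pair $(x,a)$.
- Every descendant has value at least that of its ancestor. Indeed, if $u_{n'}=u_n$ and $c-z(n)+z(n')=c'$, then $B^kc-z(N_k(n)+i)+z(N_k(n')+i)=B^kc'$. All tube weights are multiplied by $\theta^k$.

The first property shows that $z(n)^-$ is bounded. It also gives a constant $C_1$ and numbers $\kappa_k\to0$ such that
$$|(x-x')^+|\le C_1+\kappa_k|(x_k-x_k')^+|\tag{13}$$
whenever $x_k,x_k'$ are sites of generation-$k$ descendants of cells at $x,x'$.

Fix $C_0$ such that $|z(n)^-|\le C_0$ for all $n$, and such that every point of $G_{\mathbb R}$ lies within $C_0-1$ of $G$. Put $W=20C_0$.

Choose a cell of $\mathcal C$ with probability proportional to weight, then a child in the same way, and so on. This gives a random *line of descent*. Say that two cells *coincide* if they have the same site and type. A line is *crowded* if, in some generation $k$, its cell coincides with another cell of $\mathcal C^k$. Define
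$$\omega(\mathcal C)=\mathbb P(\text{the line is crowded}),\qquad\phi(\mathcal C)=\mathbb E\,e^{-v},$$
where $v$ is the value of the initial cell. Coincidences persist in later generations. Hence $\omega(\mathcal C^k)=\omega(\mathcal C)$ and $\phi(\mathcal C^k)\le\phi(\mathcal C)$.

In Case II, a *stack* of height $b$ is a family $\{(c+j\mathbf h,N):0\le j<b\}$. A configuration is *$A$-thick* if it can be partitioned into stacks of height at least $A$. Inflation preserves this property. In Case I, declare every configuration $A$-thick. Set
$$\alpha=\sup_{A\ge1}\ \inf\{\phi(\mathcal C)+A\omega(\mathcal C):\mathcal C\text{ is }A\text{-thick}\}.$$
A single tube or stack has $\omega=0$, so $\alpha\le1$.

**It suffices to prove that $\alpha=0$.** In that case, for every $t$, some configuration has at least half its weight on cells that have value at least $t$ and coincide with no other cell. At most $d$ of these cells share a site. Thus
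$$\#\{\mathcal M_zf_{\mathcal C}\ge t\min_a r_a\}\ge\frac{\|f_{\mathcal C}\|_1}{2d\max_a r_a},$$
which rules out weak type $(1,1)$.

**Lemma 8.** For each $\varepsilon>0$ there is $L_0$ with the following property. For any cell with site $x$, the probability that a line starting there ever coincides with a descendant of some pair $(x',a')$ satisfying
$$|(x-x')^-|\le W,\qquad|x-x'|>L_0$$
is at most $\varepsilon$.

*Proof.* By (13), a coincidence forces $|(x-x')^+|\le C_1$. In Case I this bounds $|x-x'|$, and we are done.

In Case II it leaves finitely many possibilities for $x'$ modulo $\mathbb Z\mathbf h$. A given line cannot meet descendants of both $(x',a')$ and $(x'+j\mathbf h,a')$ with $j\ne0$. Otherwise, in a late generation, two descendants of $(x',a')$ would have the same type and sites differing by $j\mathbf h$. This is impossible, because distinct descendants of the same type have different values of $\ell$.

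So each line meets descendants of only finitely many pairs with $|(x-x')^-|\le W$. The probability therefore tends to zero as $L_0\to\infty$. By translation invariance, it depends only on the type of the initial cell. ∎

### 5.3. Building blocks

For a configuration $\mathcal U$, let $\mathcal N_L(\mathcal U)$ be the set of $x\in G$ with $|x^-|\le W$ that lie within distance $L$ of a site of $\mathcal U$.

**Lemma 9.** There is $C_2\ge1$, depending only on the walk, such that for every $L\ge1$ and $0<\varepsilon<1$ some $L$-thick configuration $\mathcal U$ has the following properties.

1. $\omega(\mathcal U)\le\varepsilon$ and $\phi(\mathcal U)\le\alpha+\varepsilon$.
2. Every tube $(c,N)$ has $|c^-|\le C_0$ and $N\ge L$.
3. $\#\mathcal N_L(\mathcal U)\le C_2\|\mathcal U\|$.
4. Apart from cells of total weight at most $\varepsilon\|\mathcal U\|$, each cell, with site $x$ and tube length $N$, has at most $\varepsilon N$ indices $n'<N$ for which $x+z(n')$ lies within $L$ of a site of $\mathcal U$.

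*Proof.* By the definition of $\alpha$, there is an $L$-thick $\mathcal C$ with $\omega(\mathcal C)\le\varepsilon/2$ and $\phi(\mathcal C)\le\alpha+\varepsilon$. We fix it and take $k$ large.

In Case II, put $\mathcal U=\mathcal C^k$.

In Case I, take a maximal $C_3$-separated subset of the ball of radius $L$ in $H$. Here $C_3$ is a large constant depending only on the walk. Move each point to a nearest point of $G$, and call the resulting set $D$. Then $\#D\ge cL^{\dim H}$. Let $\mathcal U$ be the multiset union of the translates $\mathcal C^k+h$, $h\in D$.

*Property 2* holds for large $k$, because $(B^kc)^-\to0$.

*Property 3.* Group the tubes into stacks in Case II, and into the $D$-translates of a single tube in Case I. Consider a group of $b$ tubes of length $N$. On the $L$-neighbourhood of its sites, $\ell$ ranges over an interval of length $O(N+L)=O(N)$.

If $\ell(x)$ is confined to a unit interval, then (12) confines $x^H$ to a ball of radius $O(b^{1/\dim H})$. Since $|x^-|\le W$, this leaves $O(b)$ lattice points. The group therefore contributes $O(bN)$ points, with a constant depending only on the walk. Now sum over the groups.

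*Property 4.* As $k\to\infty$, the number of tubes is fixed and all their lengths are comparable to $\theta^k$. A pair $(n,n')$ of the kind being counted satisfies
$$c-z(n)+z(n')=c'-z(n'')+b$$
for some centres $c,c'$, some cell index $n''$, and some $b\in G$ with $|b|\le L$. By Lemma 7 there are $o(\theta^{2k})$ such pairs. Apply Markov's inequality.

*Property 1.* Only the bound on $\omega$ in Case I needs proof. Fix a line of $\mathcal C$, with sites $x_k$. Suppose its copy in $\mathcal C^k+h$ eventually meets a descendant of $\mathcal C^k+h'$, where $h'\ne h$. Put $C_4=C_1+2C_0$. By (13), some site $x'$ of $\mathcal C^k$ satisfies
$$|\ell(x_k-x')|\le C_4,\qquad C_3-C_4\le|(x_k-x')^+|\le2L+C_4.\tag{14}$$

We claim that (14) occurs for only finitely many $k$. Otherwise it occurs infinitely often with $x'$ in the inflations of one fixed tube. Fix one such $k$ and its site $x'$, and take a much later occurrence. By (13), the generation-$k$ ancestor of the later partner has a site $x''$ with $|(x_k-x'')^+|\le C_1+1$.

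The sites $x'$ and $x''$ lie in the same tube, and $|\ell(x'-x'')|\le C_4+C_1+1$. By (12), $|x'-x''|$ is bounded by a constant independent of $C_3$. Hence so is $|(x_k-x')^+|$. For large $C_3$ this contradicts (14).

Thus the probability of (14) tends to zero as $k\to\infty$, and $\omega(\mathcal U)\le\varepsilon$ for large $k$. ∎

### 5.4. Random packing

Fix $c_0>0$ such that every letter occurs at least $2c_0N$ times in $u_0\cdots u_{N-1}$ for all $N\ge N_*$. Put $\beta=1/(100C_2)$.

Let $A\ge1$ and $0<\varepsilon<c_0$. Take $L_0$ from Lemma 8 and an integer $m\ge1/\varepsilon$. Using Lemma 9, choose $\mathcal U_1,\dots,\mathcal U_{2m}$ successively, with parameters $(L_i,\varepsilon)$. After choosing $\mathcal U_i$, let $\rho_i\ge L_i$ bound the norms of its centres, of its sites $x$, and of all the associated points $x+z(n')$, $n'<N$. We require
$$L_i\ge\max(A,L_0,N_*),\qquad L_i\ge11\rho_j,\qquad L_i\ge\frac{16\|\mathcal U_j\|}{\beta c_0}\qquad(j<i).\tag{15}$$

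For a large $K\ge4\rho_{2m}$, let
$$\Omega=\{g\in G:|g^-|\le5C_0,\ |g|\le K\}.$$
Call $g\in\Omega$ *central* if $|g^-|\le C_0$ and $|g|\le K/2$. By the choice of $C_0$, both sets have cardinality comparable to $K^{1+\dim H}$. So the central points form a proportion at least $c_1>0$ of $\Omega$, with $c_1$ depending only on the walk.

Take independent Poisson processes $\mathcal P_i$ on $\Omega$, with intensity $\beta/(m\|\mathcal U_i\|)$ at each point. Each $g\in\mathcal P_i$ proposes the translate $g+\mathcal U_i$, of *level* $i$. Delete this translate if some proposed translate of higher level has a site within $10\rho_i$ of $g$. Let $\mathcal C$ be the union of the remaining translates. If it is nonempty, it is $A$-thick.

By property 3, a given translate is deleted with probability at most $2\beta C_2=1/50$. So each pair $(i,g)$ contributes expected mass between $\beta/(2m)$ and $\beta/m$.

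We estimate this contribution by the Mecke formula. That is, we add a point $g$ to $\mathcal P_i$ and condition on its survival. Survival depends only on levels above $i$. So, apart from the added point, $\mathcal P_1,\dots,\mathcal P_i$ keep their original laws.

**Crowding.** A random line in $g+\mathcal U_i$ can be crowded in three ways.

- It can meet a descendant of its own translate. This has probability at most $\varepsilon$.
- It can meet a descendant of a cell more than $L_0$ away from its initial cell. All sites satisfy $|x^-|\le7C_0$, so Lemma 8 bounds this probability by $\varepsilon$.
- Another surviving translate can have a site within $L_0$ of its initial cell. By the deletion rule, that translate has level $i$. By property 3, the probability is at most $\beta C_2/m\le\varepsilon$.

The total probability is at most $3\varepsilon$.

**Gain in value.** Suppose that $i>m$ and that $g$ is central. Fix a cell of $\mathcal U_i$ that is not exceptional in property 4, with site $x$, type $a$ and tube length $N$.

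Let $Z$ be the set of points $g+x+z(n')$ such that $n'<N$, $u_{n'}=a$, and $x+z(n')$ is more than $L_i$ away from every site of $\mathcal U_i$. Distinct indices give distinct points, so $\#Z\ge c_0N$. Put
$$X=\sum_{j\le m}\ \sum_{g'\in\mathcal P_j}\ \sum_{q\in Z}f_{\mathcal U_j}(q-g').$$
Every $g'\in G$ that could contribute has $|g'^-|\le5C_0$ and $|g'|\le K$, so it belongs to $\Omega$. Hence
$$\mathbb EX=\beta\,\#Z,\qquad\operatorname{Var}X\le\max_{j\le m}\|\mathcal U_j\|\cdot\mathbb EX.$$
By (15) and Chebyshev's inequality, $X\ge\mathbb EX/2$ with probability at least $3/4$.

Let $X'$ be the part of $X$ coming from deleted translates. A contributing point $g'$ of level $j$ lies within $\rho_j$ of $Z$. The translate $g+\mathcal U_i$ cannot cause its deletion, since $L_i\ge11\rho_j$. Nor can a translate of level above $i$: such a translate would have a site within $11\rho_j+\rho_i\le10\rho_i$ of $g$, contrary to the survival of $g$.

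The other translates delete it with probability at most $1/50$, independently of $\mathcal P_j$. So $\mathbb EX'\le\mathbb EX/50$, and $X'\le\mathbb EX/4$ with probability at least $3/4$.

With probability at least $1/2$, therefore, the value of our cell in $\mathcal C$ exceeds its value in $\mathcal U_i$ by at least
$$c_2=\frac{\beta c_0}{4\max_br_b}.$$
Values never decrease when tubes are added. Put $c_3=(1-e^{-c_2})/2$. For $i>m$ and central $g$, the expected weighted mean of $e^{-v}$ over $g+\mathcal U_i$ is thus at most $(1-c_3)\alpha+2\varepsilon$. For all other pairs $(i,g)$ it is at most $\alpha+\varepsilon$.

**Conclusion.** Pairs with $i>m$ and $g$ central carry at least a proportion $c_1/4$ of the expected mass. Summing over all pairs gives
$$\mathbb E\bigl[\|\mathcal C\|(\phi(\mathcal C)+A\omega(\mathcal C))\bigr]\le\Bigl[\Bigl(1-\frac{c_1c_3}4\Bigr)\alpha+(2+3A)\varepsilon\Bigr]\mathbb E\|\mathcal C\|,$$
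where empty realizations contribute zero. So some nonempty realization has $\phi+A\omega$ at most the expression in brackets.

The constants $c_1,c_3$ do not depend on $A$ or $\varepsilon$. Let $\varepsilon\to0$ and then take the supremum over $A$. We obtain $\alpha\le(1-c_1c_3/4)\alpha$, so $\alpha=0$. This proves Proposition 6. ∎

### 5.5. Proof of Theorem 1(c)

Here $y$ and $R$ are those of the walk $\gamma$. The sequence $y$ is itself a walk in $R$, with bounded steps and $y(n_a)=0$. The form $\ell(x)=r^Tx$ satisfies $\ell M=\theta\ell$ and $\ell(y(n))=t_n-t_{n_{u_n}}$. In particular $\theta$ is an eigenvalue of $M|_{R_{\mathbb R}}$, and it is simple.

Assume condition 4. By (1), every $y(n)$ is a finite sum $\sum_jM^jy_j$ with $y_j\in Y_0$. Hence $y(n)$, and so $\gamma(n)$, stays within bounded distance of $\mathbb Rw$. The coordinates of $\gamma(n)$ sum to $n$, so $u$ is balanced.

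The implications $3\Rightarrow2\Rightarrow1$ are the results of [FFL] quoted in the introduction.

Now suppose condition 4 fails. Replace $\sigma$ by a power so that every eigenvalue of modulus one equals $1$. This does not change $\gamma$, $y$ or $R$. Split $R\otimes\mathbb Q$ into the generalized $1$-eigenspace and its invariant complement, and let $\pi$ be the projection onto the complement.

- If $M|_{R_{\mathbb R}}$ has a second eigenvalue of modulus greater than one, then $z=\pi y$ in $G=\pi R$ satisfies Case I.
- Otherwise there is a nonzero homomorphism $\eta:R\to\mathbb Z$ with $\eta M=\eta$. Then $z=(\pi y,\eta y)$ in $G=\pi R\oplus\mathbb Z$ satisfies Case II.

In both cases $\ell$ factors through $\pi$, and the image of $R$ has finite index in $G$.

If $\Lambda(u)$ were $L^1$-Khinchin, then $\mathcal M_\gamma$ would have weak type $(1,1)$ by [FFL, Theorem 1.3]. So would $\mathcal M_y$, because $\gamma-y$ takes finitely many values. Calderón's principle, applied to the translation action of $R$ on $G$, would give the same for $\mathcal M_z$. This contradicts Proposition 6. ∎

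## 6. Examples

**One matrix, three behaviours.** The following substitutions all have $M=\begin{pmatrix}2&1\\1&2\end{pmatrix}$. In each case, take the fixed point beginning with $a$.

| Substitution | Khinchin exponents |
|---|---|
| $a\mapsto aba,\ b\mapsto bab$ | $[1,\infty]$ |
| $a\mapsto aab,\ b\mapsto bba$ | $(1,\infty]$ |
| $a\mapsto aab,\ b\mapsto abb$ | none (strongly sweeping out) |

The first word is periodic. For the other two, $R=\mathbb Z^2$, so condition 4 of Theorem 1(c) fails. Also $(M-I)R_{\mathbb R}=\ker\eta$ for $\eta=(1,-1)$. At the positions $0,1,2,6,7,8$, the values of $\eta(y(m))$ are respectively
$$0,1,0,0,-1,0\qquad\text{and}\qquad0,1,0,2,1,0.$$
So $\eta(\delta)$ equals $0$ for the second substitution and $2/3$ for the third.

**The Rudin–Shapiro word.** This binary word is obtained from the fixed point of
$$a\mapsto ab,\quad b\mapsto ac,\quad c\mapsto db,\quad d\mapsto dc$$
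by identifying $a$ with $b$ and $c$ with $d$. Its letter counts form a walk for the square of this substitution, with $B=\begin{pmatrix}3&1\\1&3\end{pmatrix}$. The eigenvalues are $4$ and $2$, and $R$ contains $(2,0)$ and $(1,1)$.

Theorem 2 applies to this walk, and Case I of Proposition 6 applies to the associated sequence $y$. Arguing as in Section 5.5, the Rudin–Shapiro multiplicative sequence is $L^p$-Khinchin exactly when $p>1$.

**Integer Cantor sets.** Let $0\in D\subset\{0,\dots,b-1\}$ with $|D|\ge2$. Let $z(n)$ enumerate, in increasing order, the nonnegative integers whose base-$b$ digits lie in $D$. Then
$$z(|D|^km+i)=b^kz(m)+z(i)\qquad(0\le i<|D|^k).$$
So $z$ is a walk for the one-letter substitution $a\mapsto a^{|D|}$, with $B=b$. It is driftless because $b\ne1$. By Theorem 2, ergodic averages along the Cantor set converge a.e. for every $f\in L^p$, $1<p<\infty$.

## References

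[AC] A. Avila and P. Candela, *Towers for commuting endomorphisms, and combinatorial applications*, Ann. Inst. Fourier 66 (2016).

[BIK] F. Brokering Pinilla, A. Iosevich and B. Krause, *Pointwise convergence of ergodic averages along integer Cantor sets*, arXiv:2607.16064.

[BM] Z. Buczolich and R. D. Mauldin, *Divergent square averages*, Ann. of Math. 171 (2010).

[Bu] D. L. Burkholder, *Martingale transforms*, Ann. Math. Statist. 37 (1966).

[Ca] A. P. Calderón, *Ergodic theory and translation-invariant operators*, Proc. Nat. Acad. Sci. USA 59 (1968).

[FFL] A. Fan, S. Fan and T. Li, *$L^p$-Khinchin sequences and transference principles*, arXiv preprint, October 2026.

[FFQQ] A. Fan, S. Fan, H. Queffélec and M. Queffélec, preprint on Khintchin sequences (2026), as cited in [FFL].

[Le] D. Lépingle, *La variation d'ordre $p$ des semi-martingales*, Z. Wahrsch. Verw. Gebiete 36 (1976).

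[PS] E. Paquette and Y. Son, *Birkhoff sum fluctuations in substitution dynamical systems*, arXiv:1505.01428.

[St] E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*, Ann. of Math. Studies 63, Princeton University Press, 1970.
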